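\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\diag}{diag}
\newcommand{\oeta}{\overline{\eta}}

\title{A Counting Proof of the Orthogonality and Recurrence Relations\\ for the 2-Variable Krawtchouk Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a counting proof of the two theorems of Gr\"unbaum and Rahman [{\it SIGMA} {\bf 6} (2010), 090, 12~pages] on the 2-variable Krawtchouk polynomials: the necessary and sufficient conditions of orthogonality, with the norms, and the 5-term recurrence relation. The quadruple series that defines the polynomials is read, term by term, as the average of a product over the shuffles of a deck of $N$ cards. Both theorems then reduce to the case of one card. No generating function, transformation formula, integral or representation theory is used.

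\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 33C45; 33C50
\end{abstract}

\section{Introduction}\label{sec1}

In 2008 Hoare and Rahman \cite{HR} diagonalized a Markov chain modelled on the game of poker dice. They found the eigenfunctions as limits of $9$-$j$ symbols, in the form
\begin{gather}\label{P}
P_m(x)=\sum_{i+j+k+l\le N}\frac{(-m_1)_{i+j}(-m_2)_{k+l}(-x_1)_{i+k}(-x_2)_{j+l}}{i!\,j!\,k!\,l!\,(-N)_{i+j+k+l}}\,u_1^iv_1^ju_2^kv_2^l .
\end{gather}
Here $N$ is a positive integer, $(y)_k=y(y+1)\cdots(y+k-1)$, and $m=(m_1,m_2)$ and $x=(x_1,x_2)$ belong to the triangle $T$ of pairs of nonnegative integers with sum at most $N$. These polynomials turned out to have a longer history. Griffiths \cite{G} had introduced them in 1971 through a generating function, and Mizukawa and Tanaka \cite{M04,MT} had expressed them as hypergeometric series of Aomoto--Gelfand type.

Gr\"unbaum and Rahman \cite{GR} took the series \eqref{P}, with free real parameters $u_1$, $v_1$, $u_2$, $v_2$, as their starting point. They asked when it is orthogonal for the trinomial weight
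\[
b_2(x;N;\eta)=\binom{N}{x_1,x_2}\eta_1^{x_1}\eta_2^{x_2}\eta_0^{N-x_1-x_2},\qquad \eta_0,\eta_1,\eta_2>0,\quad \eta_0+\eta_1+\eta_2=1,
\]
and they proved a recurrence relation involving only the four nearest neighbours of $m$. Our aim is to obtain both results directly from the series, by a single count.

The results to be proved are \eqref{cond}, \eqref{norm} and \eqref{rec}. Put
\[
I_m^n=\sum_{x\in T}b_2(x;N;\eta)P_m(x)P_n(x),\qquad m,n\in T.
\]
In Sections~\ref{sec2} and~\ref{sec3} we show that {\it $I_m^n=0$ for all $m\ne n$ if and only if}
\begin{gather}\label{cond}
\text{(a)}\ \ \eta_1u_1+\eta_2v_1=1,\qquad
\text{(b)}\ \ \eta_1u_2+\eta_2v_2=1,\qquad
\text{(c)}\ \ \eta_1u_1u_2+\eta_2v_1v_2=1.
\end{gather}
The same argument gives the norms. In Section~\ref{sec4} we put them in the form found in \cite{GR}: {\it under \eqref{cond},}
\begin{gather}\label{norm}
I_m^m=\frac{(1-\oeta_1-\oeta_2)^N}{b_2(m;N;\oeta)},
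\end{gather}
{\it where the parameters $\oeta_1$, $\oeta_2$ of the dual orthogonality are the unique solution of}
\begin{gather}\label{dual}
\oeta_1u_1+\oeta_2u_2=1,\qquad \oeta_1v_1+\oeta_2v_2=1,\qquad \oeta_1u_1v_1+\oeta_2u_2v_2=1.
\end{gather}

The recurrence relation is stated in the parameters $p_1,\dots,p_4$ of \cite{HR}. Write $S=p_1+p_2+p_3+p_4$ and $\Delta=p_1p_4-p_2p_3$, assume that no denominator below vanishes, and let
\begin{gather}\label{par}
\begin{aligned}
u_1&=\frac{(p_1+p_2)(p_1+p_3)}{p_1S},\qquad & u_2&=\frac{(p_1+p_2)(p_2+p_4)}{p_2S},\\
v_1&=\frac{(p_1+p_3)(p_3+p_4)}{p_3S}, & v_2&=\frac{(p_2+p_4)(p_3+p_4)}{p_4S},
\end{aligned}\\
A=\frac{p_1p_3(p_2+p_4)S}{(p_1+p_3)\Delta},\qquad B=\frac{p_2p_4(p_1+p_3)S}{(p_2+p_4)\Delta},\qquad
C=\frac{\Delta}{p_1+p_3},\qquad D=\frac{\Delta}{p_2+p_4}.\nonumber
\end{gather}
In Section~\ref{sec5} we show that, with $e_1=(1,0)$ and $e_2=(0,1)$, {\it for every $x\in T$}
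\begin{gather}
(N-m_1-m_2)\big\{A(P_{m+e_1}-P_m)-B(P_{m+e_2}-P_m)\big\}+Cm_1(P_{m-e_1}-P_m)\nonumber\\
\qquad{}-Dm_2(P_{m-e_2}-P_m)=\big((p_1+p_2)x_1-(p_3+p_4)x_2\big)P_m .\label{rec}
\end{gather}

Several proofs are available. Those of \cite{GR}, and of its sequel \cite{GR2} on orthogonality in more variables, rest on integral representations; for \eqref{rec}, \cite{GR} inverts a $4\times4$ Jacobian. Iliev and Terwilliger \cite{IT} and Iliev \cite{I} use Lie algebras, and Genest, Vinet and Zhedanov \cite{GVZ} use the rotation group. In two variables these authors obtain two 7-term relations, of which \eqref{rec} is a combination. The shortest route known to us goes through Griffiths' generating function and has three stages. One identifies its coefficients with \eqref{P} by repeated multinomial expansion and resummation (Mizukawa \cite[Section~3]{M11}, Diaconis and Griffiths \cite[Proposition~1]{DG}). One then sums a product of two generating functions and compares coefficients (\cite{G}, \cite[Section~2]{M11}). Finally one verifies the difference equation on the generating function and matches its dual with \eqref{rec} (Sasaki \cite{S}).

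The work closest to ours is \cite[Sections~2.1 and~2.2]{DG}. There the polynomials, defined by their generating function, are shown to be symmetrized products of orthogonal functions of $N$ independent trials, and the links with permanents and second quantization are pointed out. Symmetrization is also the basis of \cite{M04,MT}. That description of the polynomials, and the fact that it explains their orthogonality, are therefore not ours. Our point is that the series \eqref{P} \emph{is} the symmetrized product, simply multiplied out, so the generating function can be dropped from all three stages. In one variable this is the classical fact that ${}_2F_1(-m,-x;-N;u)$ is the mean of $(1-u)^K$ for a hypergeometrically distributed $K$. We also reach \eqref{rec} without passing through the 7-term relations or the dual polynomials. No result from the papers cited is used below.

\section{The series as an average over words}\label{sec2}

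Let $\chi_1$, $\chi_2$ be the indicator functions of the letters $1$, $2$ in the alphabet $\{0,1,2\}$, and define three functions on this alphabet:
\[
f_0=1,\qquad f_1=1-u_1\chi_1-v_1\chi_2,\qquad f_2=1-u_2\chi_1-v_2\chi_2 .
\]
For $x\in T$ let $W_x$ be the set of words of length $N$ with $x_1$ ones, $x_2$ twos and $N-x_1-x_2$ zeros. It has $\binom{N}{x_1,x_2}$ elements, which we think of as the arrangements of a deck of cards. For two words $\alpha$, $z$ put
\[
F(\alpha,z)=\prod_{r=1}^N f_{\alpha_r}(z_r).
\]
Writing $\Av$ for the arithmetic mean, we claim that
\begin{align}
P_m(x)&=\Av_{z\in W_x}F(\alpha,z)\qquad\text{for each }\alpha\in W_m,\label{avz}\\
P_m(x)&=\Av_{\alpha\in W_m}F(\alpha,z)\qquad\text{for each }z\in W_x.\label{ava}
\end{align}

To prove \eqref{avz}, multiply out $F(\alpha,z)$. Choose the term $-u_1\chi_1$ in $i$ of the $m_1$ factors $f_1$, and $-v_1\chi_2$ in $j$ others. Choose $-u_2\chi_1$ in $k$ of the $m_2$ factors $f_2$, and $-v_2\chi_2$ in $l$ others. Choose $1$ everywhere else. The number of such choices, multiplied by the sign $(-1)^{i+j+k+l}$, is
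\[
\frac{(-m_1)_{i+j}}{i!\,j!}\cdot\frac{(-m_2)_{k+l}}{k!\,l!}.
\]
Apart from that sign, each choice contributes $u_1^iv_1^ju_2^kv_2^l$ if $z$ has ones in $i+k$ prescribed places and twos in $j+l$ other prescribed places, and contributes $0$ otherwise. Dealing the shuffled deck into these places one card at a time, we see that this happens with probability
\[
\frac{x_1(x_1-1)\cdots(x_1-i-k+1)\cdot x_2(x_2-1)\cdots(x_2-j-l+1)}{N(N-1)\cdots(N-i-j-k-l+1)}
=\frac{(-x_1)_{i+k}(-x_2)_{j+l}}{(-N)_{i+j+k+l}}.
\]
The product of these three factors is the general term of \eqref{P}, which proves \eqref{avz}. Shuffling $z$ against a fixed $\alpha$ has the same effect on $F(\alpha,z)$ as applying the inverse shuffle to $\alpha$ against a fixed $z$, so \eqref{ava} follows.

\section{The orthogonality sum and proof of (\ref{cond})}\label{sec3}

For functions on the alphabet put $\langle f,g\rangle=\sum_{t=0}^2\eta_tf(t)g(t)$. Then
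\begin{gather*}
\langle f_0,f_s\rangle=1-\eta_1u_s-\eta_2v_s,\qquad s=1,2,\\
\langle f_1,f_2\rangle=\langle f_0,f_1\rangle+\langle f_0,f_2\rangle+\eta_1u_1u_2+\eta_2v_1v_2-1,
\end{gather*}
so \eqref{cond} says precisely that $f_0$, $f_1$, $f_2$ are mutually orthogonal.

The weight $b_2(x;N;\eta)$ is the sum of $\eta_{z_1}\cdots\eta_{z_N}$ over $z\in W_x$. Hence, by \eqref{ava} and the distributive law,
\begin{gather}\label{gram}
I_m^n=\Av_{\alpha\in W_m,\ \beta\in W_n}\ \sum_{z\in\{0,1,2\}^N}\ \prod_{r=1}^N\eta_{z_r}f_{\alpha_r}(z_r)f_{\beta_r}(z_r)
=\Av_{\alpha\in W_m,\ \beta\in W_n}\ \prod_{r=1}^N\langle f_{\alpha_r},f_{\beta_r}\rangle .
\end{gather}

If \eqref{cond} holds, the last product vanishes unless $\alpha=\beta$. Therefore
\begin{gather}\label{orth}
I_m^n=\delta_{m,n}\,h_1^{m_1}h_2^{m_2}\Big/\binom{N}{m_1,m_2},\qquad h_s=\langle f_s,f_s\rangle,
\end{gather}
where we used $h_0=1$. Conversely, \eqref{gram} gives
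\[
I_{0}^{e_1}=\langle f_0,f_1\rangle,\qquad I_0^{e_2}=\langle f_0,f_2\rangle,\qquad
I_{e_1}^{e_2}=\tfrac1N\langle f_1,f_2\rangle+\tfrac{N-1}{N}\,I_0^{e_1}I_0^{e_2},
\]
because the single $1$ of $\alpha$ and the single $2$ of $\beta$ occupy the same place with probability $1/N$. So the orthogonality of $P_0$, $P_{e_1}$, $P_{e_2}$ already forces \eqref{cond}. The conditions are thus necessary and sufficient.

\section{The norm (\ref{orth}) in terms of the dual parameters}\label{sec4}

This step is the usual passage from the rows of an orthogonal matrix to its columns; compare \cite[Section~1]{I}. Assume \eqref{cond}. Since $f_s(0)=1$, each $h_s$ is positive. Let $M$ be the $3\times3$ matrix with entries $M_{st}=f_s(t)$. Then $M\diag(\eta_t)M^{\mathsf T}=\diag(h_s)$, so $M$ is invertible and $M^{\mathsf T}\diag(1/h_s)M=\diag(1/\eta_t)$. With $\oeta_s=\eta_0/h_s$ this reads
\[
\sum_{s=0}^2\oeta_sf_s(t)f_s(t')=\delta_{t,t'}\,\eta_0/\eta_t .
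\]
The case $t=t'=0$ gives $\oeta_0+\oeta_1+\oeta_2=1$, and the three cases $t<t'$ then give \eqref{dual}. The solution of \eqref{dual} is unique because $u_1v_2-u_2v_1=\det M\ne0$. Substituting $h_s=\oeta_0/\oeta_s$ in \eqref{orth} gives \eqref{norm}.

The series \eqref{P} is unchanged when $m\leftrightarrow x$ and $v_1\leftrightarrow u_2$. By Section~\ref{sec3}, therefore, \eqref{dual} is exactly the condition for orthogonality in $m$ with respect to $b_2(m;N;\oeta)$.

\section{Proof of the 5-term relation (\ref{rec})}\label{sec5}

Let $\lambda=(p_1+p_2)\chi_1-(p_3+p_4)\chi_2$. For a deck of one card, \eqref{rec} consists of the three identities
\begin{gather}\label{one}
\lambda f_0=A(f_1-f_0)-B(f_2-f_0),\qquad \lambda f_1=C(f_0-f_1),\qquad \lambda f_2=-D(f_0-f_2).
\end{gather}
At the letter $0$ both sides of each identity vanish. At the letters $1$ and $2$ the first one holds because, by \eqref{par},
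\begin{gather*}
Bu_2-Au_1=(p_1+p_2)\,\frac{p_4(p_1+p_3)-p_3(p_2+p_4)}{\Delta}=p_1+p_2,\\
Bv_2-Av_1=(p_3+p_4)\,\frac{p_2(p_1+p_3)-p_1(p_2+p_4)}{\Delta}=-(p_3+p_4).
\end{gather*}
The other two are read off from \eqref{par} and
\[
1-u_1=\frac{\Delta}{p_1S},\qquad 1-v_1=-\frac{\Delta}{p_3S},\qquad 1-u_2=-\frac{\Delta}{p_2S},\qquad 1-v_2=\frac{\Delta}{p_4S}.
\]

Now fix $\alpha\in W_m$, and let $\alpha^{r,t}$ be the word $\alpha$ with its $r$th letter replaced by $t$. Applying \eqref{one} to the $r$th factor of $F(\alpha,z)$, and suppressing the argument $z$ of $F$, we get
\[
\lambda(z_r)F(\alpha)=
\begin{cases}
A\big(F(\alpha^{r,1})-F(\alpha)\big)-B\big(F(\alpha^{r,2})-F(\alpha)\big) & \text{if }\alpha_r=0,\\
C\big(F(\alpha^{r,0})-F(\alpha)\big) & \text{if }\alpha_r=1,\\
-D\big(F(\alpha^{r,0})-F(\alpha)\big) & \text{if }\alpha_r=2.
\end{cases}
\]
The three cases occur for $N-m_1-m_2$, $m_1$ and $m_2$ values of $r$. The four altered words lie, in the order written, in $W_{m+e_1}$, $W_{m+e_2}$, $W_{m-e_1}$ and $W_{m-e_2}$. Also $\sum_r\lambda(z_r)=(p_1+p_2)x_1-(p_3+p_4)x_2$ for every $z\in W_x$. Sum over $r$ and average over $z\in W_x$. By \eqref{avz} the result is \eqref{rec} for all $m\in T$, any neighbour of $m$ outside $T$ having coefficient zero.

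Both sides of \eqref{rec} are polynomials in $m$ of total degree at most $N$, and such a polynomial is determined by its values on $T$. So \eqref{rec} holds for arbitrary $m$ as well. This completes the proof.

\medskip

{\bf Additional comments.} The proofs above do not depend on the following remarks.

(i) The parameters $p_i$ can be dispensed with. Assume only \eqref{cond}. Subtracting (c) from (b) and from (a) shows that we may define
\[
c_1=\eta_1u_2(1-u_1)=-\eta_2v_2(1-v_1),\qquad c_2=\eta_1u_1(1-u_2)=-\eta_2v_1(1-v_2).
\]
Put $\mu=\eta_1u_1u_2\chi_1-\eta_2v_1v_2\chi_2$, which is not zero by (c). The definitions of $c_1$, $c_2$ give $\mu f_s=c_s(f_0-f_s)$ for $s=1,2$. Hence $\langle\mu,f_s\rangle=\langle\mu f_s,f_0\rangle=c_s$. Expanding $\mu$ in the orthogonal basis $f_0$, $f_1$, $f_2$ and using $\mu(0)=0$, we get $\mu f_0=\sum_{s=1}^2(c_s/h_s)(f_s-f_0)$. With these three identities in place of \eqref{one}, Section~\ref{sec5} shows that every orthogonal family \eqref{P} satisfies
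\[
\sum_{s=1}^2c_s\left\{\frac{N-m_1-m_2}{h_s}(P_{m+e_s}-P_m)+m_s(P_{m-e_s}-P_m)\right\}=(\eta_1u_1u_2x_1-\eta_2v_1v_2x_2)P_m .
\]
For the opposite construction, from a nearest neighbour operator to the parameters, see \cite{S}.

(ii) The cone of \cite{GR} appears on eliminating the weight. If $d=u_1v_2-u_2v_1\ne0$, then (a) and (b) give $\eta_1=(v_2-v_1)/d$ and $\eta_2=(u_1-u_2)/d$, so that
\[
d\,(\eta_1u_1u_2+\eta_2v_1v_2-1)=u_2v_1(1-u_1)(1-v_2)-u_1v_2(1-u_2)(1-v_1).
\]
For nonzero $u_s$, $v_s$, condition (c) is then equivalent to $U_1V_2=U_2V_1$, where $U_s=1-u_s^{-1}$ and $V_s=1-v_s^{-1}$.

(iii) Sections~\ref{sec2}--\ref{sec4} work in the same way for an alphabet of any size, with $f_s=1-\sum_{t\ge1}u_{st}\chi_t$. They give the orthogonality criterion and the norms of \cite{GR2,M11} for positive weights in any number of variables.

\end{document}
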